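\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}

\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\FI}{{\mathrm{FI}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VA}{{\mathrm{VA}}}
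\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\SI}{{\mathrm{SI}}}
\newcommand{\id}{{\mathrm{id}}}

\title{Homological degrees of VI-modules over infinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Church--Ellenberg regularity theorem has no analogue for VI-, VIC- or SI-modules over the integers with coefficients of positive characteristic: a module presented in finite degrees can have second syzygies in infinitely many degrees. We also determine all fields $F$ and Noetherian coefficient rings $\kk$ for which the Gan--Li bound for VI-modules holds. It holds exactly when $F\otimes_\ZZ\kk=0$ or $F$ is algebraic over $\QQ$. If such an $F$ is infinite, the regularity is exactly one less than the degree of the relations.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero commutative ring $\kk$, and let $R$ be a principal ideal domain, possibly a field. We write $\VI(R)$ for the category of finitely generated free $R$-modules and split injections. In the category $\VIC(R)$, a complement to the image is part of a morphism. The category $\SI(R)$ consists of free symplectic $R$-modules and isometric embeddings. A module $M$ over one of these categories is a functor from it to $\kk$-modules. Its homological degrees $t_0(M), t_1(M), t_2(M),\ldots$ record where its generators, relations and higher syzygies lie. It is \emph{presented in finite degrees} if $t_0(M)<\infty$ and $t_1(M)<\infty$.

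For $\FI$-modules, Church and Ellenberg \cite{ce} proved that
\begin{equation} \label{bound}
\reg(M) := \sup_{i\geqslant 1}\,(t_i(M)-i) \leqslant t_0(M)+t_1(M)-1.
\end{equation}
Using Nagpal's shift theorem \cite{nagpal}, Gan and Li \cite{gl} proved \eqref{bound} for finitely generated $\VI(\FF_q)$-modules, when $\kk$ is Noetherian and $q$ is invertible in $\kk$. Gan and Ta \cite{gt} bounded the regularity of $\VI^m$-modules under the same hypotheses. Miller and Wilson \cite{mw} bounded each $t_i$ in terms of $t_0$ and $t_1$ for $\VIC(\FF_q)$ and $\SI(\FF_q)$, with coefficients in a field of characteristic zero.

Bounds of this kind can replace Noetherianity in proofs of stability. They would therefore be most useful over infinite rings, where Noetherianity fails \cite[Theorem N]{ps}. The main example is $R=\ZZ$, since the homology groups of Torelli groups form modules over $\VIC(\ZZ)$ and $\SI(\ZZ)$; see \cite{mpw, patzt}. Our aim is to show that no such bound exists over $\ZZ$ with integral or modular coefficients, and to find exactly the fields over which \eqref{bound} holds for $\VI$.

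The counterexample over $\ZZ$ rests on a gluing property of mod $p$ measures on $\ZZ_p^n$. The positive results rest on an identity in the monoid algebra of matrices. It is a version for infinite fields of a theorem of Kov\'acs \cite{kovacs}, whose relevance to functor categories was shown by Kuhn \cite{kuhn}. Products of difference operators appear in our proofs in a role similar to the one they have in \cite{ce}.

Call a field $F$ \emph{good} (for $\kk$) if $F\otimes_\ZZ \kk=0$ or $F$ is an algebraic extension of $\QQ$. Among the residue fields of $R$ we count its field of fractions. The remaining notation in the following theorem is explained in Section 2.

\begin{theorem} \label{main}
Let $\kk$ be a nonzero commutative ring.
\begin{enumerate}[(a)]
\item Let $R$ be an infinite principal ideal domain with a residue field that is not good. Then each of $\VI(R)$, $\VIC(R)$ and $\SI(R)$ has a module $M$ with
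\[ t_0(M)\leqslant 2, \qquad t_1(M)\leqslant 6, \qquad t_2(M)=\infty. \]
This applies to $R=\ZZ$ whenever $\kk$ is not a $\QQ$-algebra.

\item Let $F$ be an infinite good field, and let $M$ be a $\VI(F)$-module presented in finite degrees. Then $t_{i+1}(M)\leqslant t_i(M)+1$ for all $i\geqslant 1$. In particular,
\[ \reg(M)=t_1(M)-1. \]

\item Let $F$ be any infinite field, and let $M$ be a $\VI(F)$-module presented in finite degrees. Then $h_0(M)\leqslant t_1(M)-1$. If $F\otimes_\ZZ\kk=0$, then $\Sigma^X M$ is semi-induced whenever $\dim X\geqslant t_1(M)$.

\item Suppose $\FF_q$ is not good, that is, $q$ is not invertible in $\kk$. For every sufficiently large $m$, there is a finitely generated $\VI(\FF_q)$-module $M$ with
\[ t_0(M)\leqslant 2m, \qquad t_1(M)\leqslant 3m, \qquad t_2(M)\geqslant q^{m-1}/2. \]
\end{enumerate}
\end{theorem}

We note three consequences (see Remarks \ref{kernels} and \ref{classification}):
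\begin{itemize}
\item over $\ZZ$ or $\FF_p$, the $\VIC(\ZZ)$-modules presented in finite degrees are not closed under kernels, and the same is true for $\SI(\ZZ)$ and $\VI(\ZZ)$;
\item for an infinite field $F$, the $\VI(F)$-modules presented in finite degrees form an abelian subcategory if and only if $F$ is good;
\item for any field $F$ and Noetherian $\kk$, the inequality \eqref{bound} holds for all finitely presented $\VI(F)$-modules if and only if $F$ is good.
\end{itemize}

Part (a) rules out a general coherence theorem over $\ZZ$; it says nothing against the stability of particular modules arising in topology. We prove upper bounds only for $\VI$ over infinite fields. Apart from standard commutative algebra, the proof of Theorem \ref{main} uses only the Solomon--Tits theorem and the Cauchy formula.

Section 2 fixes the notation and contains the preliminary lemmas. The modules of parts (a) and (d) are constructed in Section 3. Section 4 proves the matrix identity, and Section 5 deduces parts (b) and (c) from it.

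\section{Generalities}

Let $\cC$ be one of $\VI(R)$, $\VIC(R)$, $\SI(R)$. The \emph{degree} of an object is its rank, or half its rank in the case of $\SI(R)$. Let $\VA(R)$ be the category of finitely generated free $R$-modules and all linear maps. Every $\VA(R)$-module restricts to a $\cC$-module. We follow the conventions of \cite{gl}, and write:
\begin{tabbing}
\quad\= $\deg M$ \quad\=: the supremum of the degrees in which $M$ is nonzero ($-\infty$ if $M=0$);\\
\> $M_{\prec d}$ \>: the submodule generated by the values of $M$ in degrees $<d$;\\
\> $\HH_0$ \>: the functor $\HH_0(M)(V)=(M/M_{\prec d})(V)$, where $V$ has degree $d$;\\
\> $\HH_i$ \>: the $i$-th left derived functor of $\HH_0$;\\
\> $t_i(M)$ \>: the degree of $\HH_i(M)$;\\
\> $Q_j$ \>: the projective $\VA(R)$-module $V\mapsto \kk[\Hom(R^j,V)]=\kk[V^j]$.
\end{tabbing}
For $\VI(F)$-modules, where $F$ is a field, we also write:
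\begin{tabbing}
\quad\= $\deg M$ \quad\=\kill
\> $h_0(M)$ \>: the degree of the submodule of elements killed by some morphism;\\
\> $\Sigma^X M$ \>: the module $V\mapsto M(X\oplus V)$;\\
\> $\cI(\Theta)$ \>: the \emph{induced} module $V\mapsto\bigoplus_{A\subseteq V}\Theta(A)$.
\end{tabbing}
Here $\Theta$ is a functor on vector spaces and isomorphisms which vanishes in large degrees. A module is \emph{semi-induced} if it has a finite filtration with induced quotients.

A $\cC$-module is \emph{free} if it is a direct sum of modules $\kk[\cC(U,-)]$. One has $t_0(M)\leqslant d$ if and only if $M$ is a quotient of a free module generated in degrees $\leqslant d$. The functors $\HH_i$ commute with direct sums and filtered colimits. A free module remains $\HH_0$-acyclic when regarded as a module over $\ZZ$, as one sees from a free resolution of the abelian group $\kk$. Hence $t_i(M)$ depends only on the underlying functor to abelian groups.

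If a map $G\to G'$ has kernel $L$ and cokernel $M$, the long exact sequences give
\begin{equation} \label{four term}
\begin{gathered}
t_0(M)\leqslant t_0(G'), \qquad t_1(M)\leqslant\max\{t_0(G),t_1(G')\},\\
t_0(L)\leqslant \max\{t_0(G),t_1(G'),t_2(M)\}.
\end{gathered}
\end{equation}

The next two lemmas are known for finite fields; see \cite{nagpal} and \cite[Lemma 2.1]{gl}. We recall the proofs, which work for every field.

\begin{lemma} \label{koszul}
Induced $\VI(F)$-modules are $\HH_0$-acyclic. Every $\VI(F)$-module $T$ satisfies $t_i(T)\leqslant \deg T+i$.
\end{lemma}
\begin{proof}
For a module $M$, consider the complex with $i$-th term $\bigoplus M(V_0)$, summed over the flags $V_0\subsetneq\cdots\subsetneq V_i=V$. The differential is the alternating sum of the maps omitting $V_0,\ldots,V_{i-1}$. This complex is exact in $M$, and its zeroth homology is $\HH_0(M)(V)$.

For $M=\cI(\Theta)$ it is the sum over $A$ of the relative chain complexes of the pair of posets $([A,V],[A,V))$ with coefficients $\Theta(A)$. Both posets are contractible unless $A=V$, so there is no higher homology. Free modules are sums of induced modules, so the complex computes $\HH_i(M)(V)$.

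For the second claim we may assume that $T$ is concentrated in one degree $d$. For $\dim V>d$, the complex is then a sum of reduced chain complexes of the buildings of the spaces $V/V_0$, $\dim V_0=d$, shifted by $2$. By the Solomon--Tits theorem \cite{ab}, the building of an $n$-dimensional space is homotopy equivalent to a wedge of $(n-2)$-spheres. So there is homology only for $i=\dim V-d$.
\end{proof}

\begin{lemma} \label{replace}
A $\VI(F)$-module $M$ presented in finite degrees has a submodule $M'$ such that $M/M'$ is semi-induced, $t_0(M')\leqslant t_1(M)$, and $\HH_i(M')\cong\HH_i(M)$ for all $i\geqslant 1$. In particular, $M$ is semi-induced if $\HH_1(M)=0$.
\end{lemma}
\begin{proof}
Suppose $d=t_0(M)>t_1(M)$, and let $N=M/M_{\prec d}$. Then $t_1(N)<d$. Let $\Theta$ be the degree $d$ part of $N$. The surjection $\cI(\Theta)\to N$ is bijective on $\HH_0$, so its kernel is generated in degrees $<d$, where it vanishes. Thus $N$ is induced. Replace $M$ by $M_{\prec d}$ and repeat.
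\end{proof}

We now turn to $\VA(R)$-modules. Such a module is \emph{generated in degrees $\leqslant a$} if it is a quotient of a direct sum of copies of $Q_a$. Note that $Q_j$ is a direct summand of $Q_a$ for $j\leqslant a$. The following is a quantitative form of Djament's presentations of finite support \cite{djament}.

\begin{definition}
Let $a\leqslant b$. A $\VA(R)$-module $G$ has \emph{type $(a,b)$} if there is an exact sequence $\bigoplus Q_b\to\bigoplus Q_a\to G\to 0$.
\end{definition}

\begin{lemma} \label{criterion}
Let $\kk$ be a field and $a\leqslant b$. A $\VA(R)$-module $G$ has type $(a,b)$ if the following hold for every $V$.
\begin{enumerate}[(i)]
\item An element of the dual space $G(V)^*$ is zero if it restricts to zero on every summand of rank $\leqslant a$.
\item Every compatible family $\xi_A\in G(A)^*$, indexed by the summands $A\subseteq V$ of rank $\leqslant b$, is the restriction of an element of $G(V)^*$.
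\end{enumerate}
\end{lemma}
\begin{proof}
By (i), there is a surjection $\bigoplus Q_a\to G$. Imposing only the relations of rank $\leqslant b$ gives a module $G'$ of type $(a,b)$ and a surjection $G'\to G$ which is bijective in ranks $\leqslant b$. The restrictions of any $\xi'\in G'(V)^*$ form a compatible family for $G$, so they come from some $\xi\in G(V)^*$. The images of the $G'(A)$ span $G'(V)$, so $\xi'$ is the pullback of $\xi$. Hence $G'\to G$ is injective.
\end{proof}

\begin{lemma} \label{operations}
Let $G$ be a module of type $(a,b)$.
\begin{enumerate}[(a)]
\item If $G'$ has type $(a',b')$, then $G\otimes_\kk G'$ has type $(a+a',\max\{a+b',a'+b\})$.
\item Suppose $G$ is a $\VA(F)$-module, where $F$ is a residue field of $R$, and $a<b$. Then the $\VA(R)$-module $V\mapsto G(V\otimes_R F)$ has type $(a,b)$.
\item Suppose $G$ is a $\VA(R_0)$-module, where $R_0\subseteq R$ is $\ZZ$ or $\QQ$. For a free $R$-module $V$, put $G(V)=\varinjlim G(V')$, where $V'$ runs over the finitely generated $R_0$-submodules of $V$. This construction is exact, and the resulting $\VA(R)$-module has type $(a,b)$.
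\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from $Q_i\otimes Q_j=Q_{i+j}$.

(b) It suffices to show that $V\mapsto\kk[(V\otimes F)^j]$ has type $(j,j+1)$. If $F$ is the field of fractions, this module is a colimit of copies of $Q_j$. If $F=R/\pi R$, it is the quotient of $Q_j$ by the relations $[v_1,\ldots,v_i+\pi w,\ldots,v_j]=[v_1,\ldots,v_j]$, which involve $j+1$ vectors.

(c) Filtered colimits are exact, and $\varinjlim\kk[V'^j]=\kk[V^j]$.
\end{proof}

\begin{lemma} \label{restriction}
Let $G$ be a $\VA(R)$-module, regarded also as a $\cC$-module.
\begin{enumerate}[(a)]
\item If $G$ has type $(a,b)$, then $t_0(G)\leqslant a$ and $t_1(G)\leqslant\max\{3a,b\}$.
\item If $t_0(G)<\infty$, then $G$ is generated in finite degrees as a $\VA(R)$-module.
\item If $\cC=\VI(F)$ for a field $F$, then $Q_j$ is free and generated in degrees $\leqslant j$.
\end{enumerate}
\end{lemma}
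\begin{proof}
(a) Let $V=U\oplus C$, where $U$ is a subobject and $C$ is its complement (any complement for $\VI$, the orthogonal one for $\SI$). The $C$-component of a vector $v$ is a multiple of a primitive vector of $C$, or zero. Moving a line, or a hyperbolic plane, from $C$ to $U$, we can arrange that $v\in U$ while raising the degree of $U$ by at most $1$. For $\VIC$ we can arrange in the same way that a given linear form vanishes on $C$.

It follows that any $j$ vectors lie in a subobject of degree $\leqslant j$, so $t_0(Q_j)\leqslant j$. It also follows that any two morphisms into $V$ from objects of degree $\leqslant j$ factor through a common one of degree $\leqslant 3j$. Indeed, start with the first morphism and absorb a basis of the image of the second. For $\VIC$, absorb also the forms defining the complement of the second.

Now cover $Q_j$ by the free module with one generator for each tuple $\mathbf u\in U^j$, $\deg U\leqslant j$. The kernel is spanned by differences of two basis elements with the same image. Each such difference comes from the kernel at an object of degree $\leqslant 3j$. Thus $t_1(Q_j)\leqslant 3j$, and \eqref{four term} gives the claim.

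(b) Every free $R$-module of finite rank is a retract of one which underlies an object of $\cC$.

(c) Sorting maps by their kernels gives $Q_j=\bigoplus_{X\subseteq F^j}\kk[\Inj(F^j/X,-)]$.
\end{proof}

\section{Failure of bounds on syzygies}

In this section we prove parts (a) and (d) of Theorem \ref{main}. In view of \eqref{four term}, we look for a map between modules of small type whose kernel needs generators of large degree. There are three constructions: one over $\ZZ$, one over fields of characteristic $p$, and one over transcendental extensions of $\QQ$.

We begin with $\ZZ$. Fix a prime $p$. For a finitely generated free abelian group $V$, let $C(V)$ be the space of locally constant functions $\Hom(V,\ZZ_p)\to\FF_p$. This is a $\VA(\ZZ)$-module over $\FF_p$.

\begin{proposition} \label{measures}
The module $C$ has type $(1,3)$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{criterion}. The dual $\cO(V)=C(V)^*$ is the completed group algebra of $\Hom(V,\ZZ_p)$. If $\lambda_1,\ldots,\lambda_n$ is a basis of $\Hom(V,\ZZ)$, it is the power series ring over $\FF_p$ in the elements $[\lambda_i]-1$. So it is compact and has unique factorization.

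Call a summand $H\subset V$ of corank $1$ a \emph{hyperplane}. Choose a primitive form $\lambda_H$ with kernel $H$, and put $x_H=[\lambda_H]-1$. Restriction $\cO(V)\to\cO(H)$ is a continuous surjective ring homomorphism with kernel $(x_H)$. If $H'\neq H$, then $\lambda_{H'}|_H=m\lambda_{H\cap H'}$ for some integer $m\neq0$, so
\begin{equation} \label{power}
x_{H'}|_H=(\text{unit})\cdot (x_{H\cap H'})^{p^{v_p(m)}} \quad\text{in }\cO(H).
\end{equation}
In particular, the $x_H$ are pairwise non-associate primes. There are infinitely many of them if $V$ has rank $\geqslant 2$. Hence:
\begin{itemize}
\item[($*$)] if $V$ has rank $\geqslant2$, an element of $\cO(V)$ which restricts to zero on every hyperplane is zero.
\end{itemize}
By induction on the rank, this gives condition (i) with $a=1$.

We prove (ii) with $b=3$ by induction on the rank of $V$, which we may take to be at least $4$. By induction the given family extends to every proper summand. The extensions are unique by (i), so they form a compatible family $(\xi_A)_{A\subsetneq V}$. We must find $\xi\in\cO(V)$ with $\xi|_H=\xi_H$ for all hyperplanes $H$. By compactness, it suffices to do so for finitely many distinct hyperplanes $H_1,\ldots,H_N$.

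We use induction on $N$. Subtracting from the whole family the restrictions of an element of $\cO(V)$, we may assume that $\xi_{H_i}=0$ for $i<N$. Put $H=H_N$. It is enough to prove that
\begin{equation} \label{divides}
\textstyle\prod_{i<N}x_{H_i}|_H \ \text{ divides } \ \xi_H \ \text{ in } \cO(H),
\end{equation}
for then we lift the quotient to $\cO(V)$ and multiply it by $\prod_{i<N}x_{H_i}$.

Let $Y$ be a hyperplane of $H$, put $x=x_Y\in\cO(H)$, and let $S$ be the set of $i<N$ with $H_i\cap H=Y$. By \eqref{power}, $\prod_{i\in S}x_{H_i}|_H$ is a unit times $x^e$ for some $e$. By unique factorization, \eqref{divides} follows if we show that $x^e$ divides $\xi_H$ for each $Y$.

Write $V=Y\oplus U$, with $U$ of rank $2$. For $i\in S\cup\{N\}$ we have $H_i=Y\oplus U_i$, where the $U_i$ are distinct hyperplanes of $U$. Let $Y'$ be any hyperplane of $Y$, and consider the proper summand $V'=Y'\oplus U$ of $V$. For $i\in S$, the element $\xi_{V'}$ restricts to zero on $V'\cap H_i=Y'\oplus U_i$. These are distinct hyperplanes of $V'$, with equations $x_{H_i}|_{V'}$. Hence $\prod_{i\in S}x_{H_i}|_{V'}$ divides $\xi_{V'}$. Restricting further, we find that $x^e$ divides the restriction of $\xi_H$ to $Y'\oplus U_N$.

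Now $\cO(H)=\cO(Y)[[x]]$, and restriction to $Y'\oplus U_N$ acts on the coefficients. So for $j<e$, the coefficient of $x^j$ in $\xi_H$ restricts to zero on every hyperplane $Y'$ of $Y$. Since $Y$ has rank $\geqslant 2$, this coefficient is zero by ($*$). Thus $x^e$ divides $\xi_H$.
\end{proof}

The module $C\otimes C$ consists of the locally constant functions of two variables. We shall use the map
\begin{equation} \label{integer map}
C\longrightarrow C\otimes C, \qquad f\longmapsto\big((x,y)\mapsto f(x+py)-f(x)\big).
\end{equation}
Its kernel at $V$ is the space of all functions $\Hom(V,\FF_p)\to\FF_p$.

Next let $F$ be a field. Let $D^n_F(V)$ be the space of symmetric tensors in $V^{\otimes n}$, a $\VA(F)$-module over $F$. Its dual is the space $\Sym^n(V^*)$ of homogeneous polynomials of degree $n$ on $V$. The proof of the next lemma is the familiar line test for polynomials; compare \cite{fs}.

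\begin{lemma} \label{divided}
If $n\geqslant 1$ and $F$ has more than $2n$ elements, then $D^n_F$ has type $(1,2)$.
\end{lemma}
\begin{proof}
A polynomial of degree $<|F|$ is determined by its values. This gives condition (i) of Lemma \ref{criterion}. A compatible family on the subspaces of dimension $\leqslant 2$ defines a function $f\colon V\to F$. It satisfies $f(cv)=c^nf(v)$, and it is a polynomial of degree $\leqslant n$ on every affine line.

We claim that the last property forces $f$ to be a polynomial of degree $\leqslant n$. By induction on $\dim V$, this holds on affine hyperplanes. Lagrange interpolation between $n+1$ parallel hyperplanes shows that $f$ is a polynomial of some degree $e\leqslant 2n<|F|$. If $e>n$, choose $v$ at which its leading form is nonzero. Then $c\mapsto f(cv)$ has degree $e$, a contradiction. This proves the claim. Finally, $f(cv)=c^nf(v)$ shows that $f$ is homogeneous of degree $n$, and (ii) follows.
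\end{proof}

\begin{proposition} \label{char p}
Let $F$ be a field of characteristic $p$ with more than $2n$ elements, where $n>p$. There is a map of $\VA(F)$-modules over $F$, from one of type $(1,2)$ to one of type $(2,3)$, whose kernel is nonzero at $V$ if and only if $\dim V\geqslant n/(p-1)$.
\end{proposition}
\begin{proof}
The Frobenius twist $V^{(1)}$ is presented by the relations $[v+w]=[v]+[w]$ and $[cv]=c^p[v]$, so it has type $(1,2)$. Take the map
\[ D^n_F(V)\longrightarrow D^{n-p}_F(V)\otimes_F V^{(1)} \]
dual to the multiplication $g\otimes\lambda\mapsto g\lambda^p$. Lemmas \ref{divided} and \ref{operations}(a) give the types. For $V=F^m$, the kernel is dual to the degree $n$ part of $F[x_1,\ldots,x_m]/(x_1^p,\ldots,x_m^p)$.
\end{proof}

\begin{proposition} \label{char 0}
Let $F$ be a field of characteristic $0$ which is not algebraic over $\QQ$, and let $n\geqslant 3$. There is a map of $\VA(F)$-modules over $\QQ$, from one of type $(1,2)$ to one of type $(2,3)$, whose kernel surjects onto $V\mapsto\bigwedge^n_F V$.
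\end{proposition}
\begin{proof}
In this proof, unmarked tensor products are over $\QQ$. The projection $V^{\otimes n}\to(V\otimes_F V)\otimes V^{\otimes(n-2)}$ restricts to a map
\[ D^n_\QQ(V)\longrightarrow D^2_F(V)\otimes D^{n-2}_\QQ(V). \]
Since $F[V^j]$ is a direct sum of copies of $\QQ[V^j]$, the module $D^2_F$ has type $(1,2)$ over $\QQ$ as well. So the types are as stated, by Lemmas \ref{divided} and \ref{operations}(a),(c).

Let $Z=F^{\otimes n}$. Let $\mathfrak d_{ij}\subset Z$ be the kernel of the map multiplying the factors $i$ and $j$, and put $\mathfrak d=\bigcap_{i<j}\mathfrak d_{ij}$. The kernel $L(V)$ of our map consists of the symmetric tensors in $\mathfrak d_{12}V^{\otimes n}$. Since $V^{\otimes n}$ is a free $Z$-module, this gives
\[ L(V)=(\mathfrak d\otimes_Z V^{\otimes n})^{S_n}. \]

Choose a transcendental element $t\in F$ and a derivation $\partial$ of $F$ with $\partial t=1$. Taylor expansion defines an $S_n$-equivariant ring homomorphism
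\[ \tau\colon Z\to F[[\epsilon_1,\ldots,\epsilon_n]], \qquad a_1\otimes\cdots\otimes a_n\mapsto\prod_i\exp(\epsilon_i\partial)(a_i). \]
It sends $\mathfrak d_{ij}$ into $(\epsilon_i-\epsilon_j)$. So for $z\in\mathfrak d$ we may define $\theta(z)\in F$ as the constant term of $\tau(z)/\prod_{i<j}(\epsilon_i-\epsilon_j)$.

The map $\theta$ is $Z$-linear, where $Z$ acts on $F$ through multiplication, and $\theta(\sigma z)=\operatorname{sgn}(\sigma)\theta(z)$ for $\sigma\in S_n$. If $t_i\in Z$ denotes $t$ placed in the $i$-th factor, then $\theta(\prod_{i<j}(t_i-t_j))=1$. Thus $\theta$ induces a natural equivariant surjection from $\mathfrak d\otimes_ZV^{\otimes n}$ onto the $n$-th tensor power of $V$ over $F$, twisted by the sign. Taking invariants, we obtain a surjection $L(V)\to\bigwedge^n_FV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $F$ be a residue field of $R$ which is not good, and let $F_0$ be its prime field. Then $F_0\otimes_\ZZ\kk\neq0$. We construct a map $G\to G'$ of $\VA(R)$-modules over a field containing $F_0$, such that $G$ has type $(1,3)$, $G'$ has type $(2,4)$, and the kernel $L$ is not generated in finite degrees.

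Suppose first that $F$ can be chosen infinite. Take the direct sum over all large $n$ of the maps of Proposition \ref{char p} or Proposition \ref{char 0}, and compose with $V\mapsto V\otimes_RF$. Lemma \ref{operations}(b) gives the types. The kernel has nonzero quotients vanishing in any prescribed finite range of ranks, so it is not generated in finite degrees.

Otherwise $F$ is finite, say of characteristic $p$, and so is every residue field of $R$ of characteristic $p$. As $R$ is infinite, it has characteristic $0$, and $R/pR$ is finite and nonzero. Apply Lemma \ref{operations}(c) with $R_0=\ZZ$ to the map \eqref{integer map}. Proposition \ref{measures} and Lemma \ref{operations}(a) give the types.

The kernel of \eqref{integer map} is $V\mapsto\Sym(V/pV)/(v^p-v)$, and this functor commutes with filtered colimits. Hence $L(R^n)$ is the space of all functions on the finite set $\Hom_\ZZ(R^n,\FF_p)$. Let $\sigma\colon L(R^n)\to\FF_p$ be the sum of the values, a nonzero linear form. For any map $R^m\to R^n$ with $m<n$, the induced map $\Hom_\ZZ(R^n,\FF_p)\to\Hom_\ZZ(R^m,\FF_p)$ has a nonzero kernel. So $\sigma$ vanishes on the image of $L(R^m)$. Thus $L$ is not generated in degrees $<n$, for any $n$.

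In both cases let $M$ be the cokernel, regarded as a $\cC$-module. By Lemma \ref{restriction}, we have $t_0(G)\leqslant1$, $t_0(G')\leqslant 2$, $t_1(G')\leqslant6$ and $t_0(L)=\infty$. By \eqref{four term}, $t_0(M)\leqslant2$, $t_1(M)\leqslant6$ and $t_2(M)=\infty$. As a functor to abelian groups, $M\otimes_\ZZ\kk$ is a nonempty direct sum of copies of $M$. So it is a module over $\kk$ with the same homological degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $p$ be the characteristic of $\FF_q$, let $E=\FF_{q^m}$, and let $n$ be the largest integer less than $q^m/2$. For large $m$ we have $n>p$ and
\[ \frac{n}{p-1}\geqslant\frac{q^m-2}{2(q-1)}\geqslant\frac{q^{m-1}}{2}>3m. \]
Take the map of Proposition \ref{char p} for $E$, and compose it with $V\mapsto V\otimes_{\FF_q}E$. This operation turns $Q_j$ into $Q_{jm}$. We get a map $G\to G'$ between modules of types $(m,2m)$ and $(2m,3m)$, whose kernel $L$ has $t_0(L)\geqslant n/(p-1)$.

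By Lemma \ref{restriction}(c), $t_0(G)\leqslant m$, $t_0(G')\leqslant 2m$ and $t_1(G')\leqslant 3m$. By \eqref{four term}, the cokernel $M$ satisfies the three required inequalities. Its values are finite, and $\kk/p\kk\neq0$. So $M\otimes_\ZZ\kk$ is finitely generated and has the same homological degrees.
\end{proof}

\begin{remark} \label{fp}
The module in Theorem \ref{main}(a) is a filtered colimit of finitely presented modules with $t_0\leqslant2$ and $t_1\leqslant6$. So $t_2$ is unbounded on such modules, and no bound in terms of $t_0$ and $t_1$ holds even for finitely presented modules.
\end{remark}

\begin{remark}
Djament and Touz\'e \cite{dt} studied resolutions of finite support for polynomial functors on additive categories. The examples above are not polynomial. They are filtered colimits of polynomial functors of unbounded degree.
\end{remark}

\section{Bounds on generators of submodules}

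In this section $F$ is a field. Let $V$ and $W$ be finite dimensional $F$-vector spaces, and let
\[ \Lambda=\Lambda(W)=\kk[\Hom(V,W)] \]
be the group algebra of the additive group $\Hom(V,W)$. It is a commutative ring, and $W\mapsto\Lambda(W)$ is a $\VA(F)$-module. Let $\Lambda_{\leqslant s}$ be the span of the maps of rank $\leqslant s$.

For a subspace $A\subseteq V$, restriction $\xi\mapsto\xi|_A$ is a surjective ring homomorphism onto $\kk[\Hom(A,W)]$. Its kernel $J_A$ is generated by the elements $[u]-1$ with $u|_A=0$. Note that $J_A+J_{A'}=J_{A\cap A'}$. An \emph{$r$-arrangement} is a finite nonempty set $\cA$ of subspaces of $V$ of dimension $\leqslant r$. We put
\[ J_\cA=\bigcap_{A\in\cA}J_A, \qquad B_\cA=\Lambda/J_\cA\subseteq\bigoplus_{A\in\cA}\kk[\Hom(A,-)]. \]
The module $B_\cA$ is generated in degrees $\leqslant s$ if and only if $\Lambda=\Lambda_{\leqslant s}+J_\cA$ for all $W$. By functoriality in $W$, this holds if and only if $[\id_V]\in\Lambda_{\leqslant s}+J_\cA$ for $W=V$.

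For a finite field of order invertible in $\kk$, Kov\'acs \cite{kovacs} proved that the span of the singular matrices in the monoid algebra of all $n\times n$ matrices has a unit. See \cite{kuhn, dg} for the consequences for functor categories. For finite fields, part (a) below follows from his theorem.

\begin{proposition} \label{identity}
Let $\cA$ be an $r$-arrangement.
\begin{enumerate}[(a)]
\item If $F\otimes_\ZZ\kk=0$, then $\Lambda=\Lambda_{\leqslant r}+J_\cA$.
\item If $F$ is algebraic over $\QQ$, then $\Lambda=\Lambda_{\leqslant r+1}+J_\cA$.
\end{enumerate}
\end{proposition}

We first record how this will be used.

\begin{lemma} \label{hereditary}
Suppose that $\Lambda=\Lambda_{\leqslant s}+J_\cA$ for all $V$, $W$ and all $r$-arrangements $\cA$. Then every submodule $K$ of a direct sum of copies of $Q_r$ is generated in degrees $\leqslant s$.
\end{lemma}
\begin{proof}
A nonzero element $z\in K(V)$ involves finitely many maps $F^r\to V$. Let $\cA$ be the set of their images. The map $\Lambda\to K$, $[\phi]\mapsto\phi_*z$, factors through $B_\cA$, and its image contains $z$.
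\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}(a)]
Either $F$ has characteristic $p$ and $p$ is invertible in $\kk$, or $F$ has characteristic $0$ and $m\kk=0$ for some $m>0$. In the second case, assume for the moment that $\kk=\FF_\ell$ for a prime $\ell$. We claim that
\begin{equation} \label{product}
J_\cA=\prod_{A\in\cA}J_A.
\end{equation}
Let $x\in J_\cA$. In the first case, for each $A\in\cA$ there is a finite group $G$ of maps vanishing on $A$ such that $x$ lies in the ideal generated by the $[u]-1$, $u\in G$. Then $x=x\epsilon_A$, where $\epsilon_A=1-|G|^{-1}\sum_{u\in G}[u]\in J_A$. So $x=x\prod_A\epsilon_A$. In the second case, the Frobenius map of $\Lambda$ is $[u]\mapsto[\ell u]$. It is bijective on $\Lambda$ and on each $J_A$. So $x=y^{\ell^j}$ with $y\in J_\cA$ and $\ell^j\geqslant|\cA|$. This proves \eqref{product}.

We show that $B_\cA$ is generated in degrees $\leqslant r$, by induction on $r$ and then on $|\cA|$. If $\cA=\{A\}$, then $B_\cA\cong Q_{\dim A}$. Otherwise write $\cA=\cA'\sqcup\{A\}$. We may assume that $A$ lies in no member of $\cA'$. Then $\cA''=\{A\cap A':A'\in\cA'\}$ is an $(r-1)$-arrangement in $A$. The kernel of $B_\cA\to B_{\cA'}$ is the image of $J_{\cA'}$ in $\kk[\Hom(A,-)]$. By \eqref{product}, this image is $J_{\cA''}$, so there are exact sequences
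\begin{gather*}
0\to J_{\cA''}\to B_\cA\to B_{\cA'}\to0,\\
0\to J_{\cA''}\to Q_{\dim A}\to B_{\cA''}\to0.
\end{gather*}
By induction on $r$ and Lemma \ref{hereditary}, $B_{\cA''}$ has type $(r-1,r-1)$. Schanuel's lemma then shows that $J_{\cA''}$ is generated in degrees $\leqslant r$. So is $B_{\cA'}$, by induction on $|\cA|$, and hence so is $B_\cA$.

It remains to pass from $\FF_\ell$ to $\ZZ/m$, and hence to $\kk$. Take $W=V$ and work with integer coefficients. We need $e\in\Lambda_{\leqslant r}$ such that $([\id]-e)|_A$ is divisible by $m$ for all $A\in\cA$. Let $m=m'\ell$. By induction on $m$, there is $e'\in\Lambda_{\leqslant r}$ with $([\id]-e')|_A=m'z_A$. Apply the case of $\FF_\ell$ to the images of the maps occurring in the $z_A$. This gives $e''\in\Lambda_{\leqslant r}$ such that every composite $([\id]-e'')\circ z_A$ is divisible by $\ell$. Now define $e$ by $[\id]-e=([\id]-e'')\circ([\id]-e')$.
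\end{proof}

For part (b) we need two lemmas. The first is the only place where the arithmetic of $F$ enters.

\begin{lemma} \label{jets}
Let $F$ be a number field and $\kk=\ZZ$. Let $I$ be the augmentation ideal of $\Lambda$, and let $\cA$ be an $s$-arrangement. Then $\Lambda=\Lambda_{\leqslant s}+J_\cA+I^N$ for every $N\geqslant 1$.
\end{lemma}
\begin{proof}
Regard $H=\Hom(V,W)$ as a finite dimensional $\QQ$-vector space, and let $S=\bigoplus S^m$ be its symmetric algebra over $\QQ$. The map $[u]\mapsto\exp(u)$ induces an isomorphism
\begin{equation} \label{exp}
\Lambda/I^N\cong\ZZ\oplus\bigoplus_{0<m<N}S^m.
\end{equation}
Indeed, for $m>0$ the natural surjection $S^m\to I^m/I^{m+1}$ is inverse to the map induced by $\exp$. Applying \eqref{exp} to the group $\QQ$ in place of $H$, we see that
\begin{equation} \label{moment}
\text{the vectors $(c,c^2,\ldots,c^{N-1})$, $c\in\QQ$, generate the additive group $\QQ^{N-1}$.}
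\end{equation}
By \eqref{moment}, the image of $\Lambda_{\leqslant s}$ in \eqref{exp} contains $\ZZ$ and the $\QQ$-span $S^m_{\leqslant s}$ of the powers $u^m$ of the maps $u$ of rank $\leqslant s$.

Let $\mathfrak j_A\subset S$ be the ideal generated by the maps vanishing on $A$, and let $\mathfrak j=\bigcap_{A\in\cA}\mathfrak j_A$. We claim that the image $\bar J$ of $J_\cA$ in \eqref{exp} contains $\mathfrak j\cap S^m$ for $0<m<N$. The ideal $J_\cA\subseteq I$ is stable under $[u]\mapsto[cu]$ for $c\in\QQ$, and this map acts on $S^m$ by $c^m$. By \eqref{moment}, $\bar J$ is a $\QQ$-vector space. So we may check the claim with rational coefficients.

Choose a lattice $H_0\subset H$. The ring $\QQ[H_0]$ is Noetherian, and $\exp$ identifies its completion at the augmentation ideal with the completion $\hat S$ of $S$. The kernel of restriction to $A$ in $\QQ[H_0]$ generates the ideal $\mathfrak j_A\hat S$. By flatness of completion, the intersection of these kernels generates $\bigcap_A\mathfrak j_A\hat S$. Since $\QQ[H_0]$ surjects onto every truncation of $\hat S$, the claim follows.

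It remains to prove that $S^m=S^m_{\leqslant s}+(\mathfrak j\cap S^m)$. Dually, let $g$ be a polynomial function on $H$ of the form $g(u)=\sum_Ag_A(u|_A)$, vanishing on all maps of rank $\leqslant s$. We must show that $g=0$. We have $H\otimes_\QQ\mathbb C=\bigoplus_\sigma\Hom(V_\sigma,W_\sigma)$, where $\sigma$ runs over the embeddings $F\to\mathbb C$. By the Cauchy formula, the ring of polynomials on this space is
\[ \bigoplus_{(\lambda_\sigma)}\ \bigotimes_\sigma\ \mathbf S_{\lambda_\sigma}(V_\sigma)\otimes\mathbf S_{\lambda_\sigma}(W_\sigma^*), \]
where $\mathbf S_\lambda$ is the Schur functor of a partition $\lambda$. Since $\dim A\leqslant s$, the polynomial $g$ lies in the sum of the terms in which every $\lambda_\sigma$ has at most $s$ rows.

The maps of rank $\leqslant s$ in $H$ are the composites $V\to F^s\to W$. So they are Zariski dense in the product over $\sigma$ of the varieties of maps of rank $\leqslant s$. The ideal of this product is the sum of the terms in which some $\lambda_\sigma$ has more than $s$ rows \cite{dep}. Hence $g=0$.
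\end{proof}

For $w\in W$, let $J_A^{(w)}\subseteq J_A$ be the ideal generated by the elements $[\lambda\otimes w]-1$, where $\lambda\in V^*$ vanishes on $A$.

\begin{lemma} \label{rank one}
Let $F$ be infinite, and let $A_1,\ldots,A_n$ be subspaces of $V$, not necessarily distinct. Then some power of $\prod_iJ_{A_i}$ is contained in $\sum_{w\in W}\prod_iJ_{A_i}^{(w)}$.
\end{lemma}
\begin{proof}
We may assume that $n\geqslant1$ and $d=\dim W\geqslant1$. Choose vectors $w_1,\ldots,w_m$, with $m=n(d-1)+1$, any $d$ of which form a basis of $W$. For each $d$-element set $S$ of indices, $J_{A_i}=\sum_{j\in S}J_{A_i}^{(w_j)}$. Hence
\[ \Big(\prod_iJ_{A_i}\Big)^{\binom md}=\prod_i\prod_S\sum_{j\in S}J_{A_i}^{(w_j)}. \]
Consider one term of the expansion. For each $i$, the set of $j$ such that $J_{A_i}^{(w_j)}$ occurs in it meets every $S$, so it omits at most $d-1$ indices. Since $m>n(d-1)$, some $j$ occurs for all $i$.
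\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}(b)]
It suffices to treat $\kk=\ZZ$. The arrangement and any given map $V\to W$ are defined over a number field, so we may assume that $F$ is a number field. Adding intersections does not change $J_\cA$, so we may assume that $\cA$ is closed under intersection. List its members $A_1,\ldots,A_n$ in order of nondecreasing dimension, and put $\mathfrak p_j=J_{A_1}\cdots J_{A_j}$.

Let $\mathfrak c$ be the largest ideal of $\Lambda$ contained in the subgroup $\Lambda_{\leqslant r+1}+J_\cA$. We show by descending induction on $j$ that $\mathfrak c$ contains a power of $\mathfrak p_j$. This holds for $j=n$, since $J_\cA\subseteq\mathfrak c$. For $j=0$ it says that $\mathfrak c=\Lambda$, which is our goal.

Suppose $\mathfrak p_j^N\subseteq\mathfrak c$. Put $A=A_j$ and $a=\dim A$. Let $\cB$ be the set of members of $\cA$ not containing $A$; it includes $A_1,\ldots,A_{j-1}$. Define
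\[ \mathfrak b=\prod_{A'\in\cB}J_{A'}^N, \qquad \mathfrak a=J_A^N+J_{\cA\setminus\cB}. \]
Then $\mathfrak{ab}\subseteq\mathfrak p_j^N+J_\cA\subseteq\mathfrak c$.

The members of $\cA\setminus\cB$ give an $(r-a)$-arrangement in $V/A$. By Lemma \ref{jets} applied to it, $[u]\in\Lambda_{\leqslant r-a}+\mathfrak a$ for every $u$ vanishing on $A$. Every map $V\to W$ is the sum of such a $u$ and a map of rank $\leqslant a$. Therefore
\[ \Lambda=\Lambda_{\leqslant r}+\mathfrak a. \]
For $w\in W$, the ideal $\prod_{A'\in\cB}(J_{A'}^{(w)})^N$ is generated by elements $\beta\in\mathfrak b$ which are combinations of maps with image in $Fw$. For such $\beta$,
\[ \beta\Lambda\subseteq\beta\Lambda_{\leqslant r}+\mathfrak{ab}\subseteq\Lambda_{\leqslant r+1}+J_\cA, \]
so $\beta\in\mathfrak c$. By Lemma \ref{rank one}, $\mathfrak b^{N'}\subseteq\mathfrak c$ for some $N'$.

For $A'\in\cB$, the subspace $A\cap A'$ is one of $A_1,\ldots,A_{j-1}$, so $\mathfrak p_{j-1}\subseteq J_A+J_{A'}$. Hence some power of $\mathfrak p_{j-1}$ lies in $J_A^N+\mathfrak b^{N'}$. Multiplying by $\mathfrak p_{j-1}^N$, we find a power of $\mathfrak p_{j-1}$ inside $\mathfrak p_j^N+\mathfrak b^{N'}\subseteq\mathfrak c$.
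\end{proof}

\section{Bounds on regularity, torsion and shifts}

In this section $F$ is an infinite field, and homological degrees refer to $\VI(F)$. To apply the results of Section 4 to $\VI$-modules, we have to remove the maps which are not injective. For an arrangement $\cA$, let $B_\cA^\circ\subseteq B_\cA$ consist of the classes of those $\xi$ such that each $\xi|_A$, $A\in\cA$, is a combination of injective maps. This is a $\VI(F)$-submodule.

\begin{proposition} \label{injective part}
If $F$ is good and $\cA$ is an $r$-arrangement, then $t_i(B_\cA^\circ)\leqslant r+1+i$ for all $i\geqslant0$.
\end{proposition}
\begin{proof}
Write $B=B_\cA$; it embeds in a direct sum of copies of $Q_r$. Applying Proposition \ref{identity} and Lemma \ref{hereditary} repeatedly, we get a resolution of $B$ whose $i$-th term is a direct sum of copies of $Q_{r+1+i}$. By Lemma \ref{restriction}(c),
\begin{equation} \label{all maps}
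t_i(B)\leqslant r+1+i.
\end{equation}

We use induction on $r$. Let $B^j\subseteq B$ consist of the classes of those $\xi$ such that each $\xi|_A$ involves only maps with kernel of dimension $\leqslant j$. Then $B^0=B_\cA^\circ$ and $B^r=B$.

Fix $1\leqslant j\leqslant r$. Let $X$ run over the $j$-dimensional subspaces which lie in some member of $\cA$. For each $X$, we have the $(r-j)$-arrangement $\cA/X=\{A/X:X\subseteq A\in\cA\}$ in $V/X$. Let $\xi$ represent an element of $B^j$, and let $\xi_X$ be the part of $\xi$ formed by the maps vanishing on $X$. For $A\supseteq X$, the restriction $\xi_X|_A$ is the part of $\xi|_A$ formed by the maps with kernel exactly $X$. So $\xi\mapsto(\xi_X)$ defines an embedding of $\VI$-modules
\begin{equation} \label{graded}
B^j/B^{j-1}\hookrightarrow\bigoplus_XB^\circ_{\cA/X}.
\end{equation}

We claim that \eqref{graded} is surjective at $W$ if $\dim W>r-j$. Let $\eta\in\kk[\Hom(V/X,W)]$ represent a nonzero element of $B^\circ_{\cA/X}(W)$. Let $\cB$ be the set of members of $\cA$ not containing $X$. Since $F$ is infinite, we can choose:
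\begin{itemize}
\item a vector $x\in X$ lying in no member of $\cB$;
\item for each $A'\in\cB$, a form $\lambda_{A'}\in V^*$ vanishing on $A'$, such that no nonempty subfamily of the $\lambda_{A'}(x)$ has sum zero;
\item a vector $w\in W$ outside the images of the finitely many maps $\psi$ occurring in the $\eta|_A$, $A\in\cA\setminus\cB$.
\end{itemize}
Put $\xi=\eta\prod_{A'\in\cB}(1-[\lambda_{A'}\otimes w])$. Then $\xi|_{A'}=0$ for $A'\in\cB$. For $A\in\cA\setminus\cB$, the difference $\xi|_A-\eta|_A$ is a combination of maps $\psi+\lambda|_A\otimes w$ with $\lambda(x)\neq0$. Such a map has kernel $X\cap\ker\lambda$, of dimension $j-1$. So $\xi$ represents an element of $B^j$, and \eqref{graded} sends it to $\eta$. This proves the claim.

The cokernel $T$ of \eqref{graded} thus has degree $\leqslant r-j$. By induction and Lemma \ref{koszul},
\[ t_i(B^j/B^{j-1})\leqslant\max\{r-j+1+i,\ t_{i+1}(T)\}\leqslant r+i. \]
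Hence $t_i(B/B^0)\leqslant r+i$ for all $i$. With \eqref{all maps}, this gives
\[ t_i(B^0)\leqslant\max\{t_i(B),\ t_{i+1}(B/B^0)\}\leqslant r+1+i. \qedhere \]
\end{proof}

A free $\VI$-module $P=\bigoplus\kk[\Inj(U_\alpha,-)]$ is contained in the $\VA$-module $\tilde P=\bigoplus\kk[\Hom(U_\alpha,-)]$. By Yoneda's lemma, a map $d\colon P\to P'$ of free $\VI$-modules extends to a map $d\colon\tilde P\to\tilde P'$ of $\VA$-modules. The \emph{support} of $z\in P(V)$ is the finite set of images of the injections occurring in $z$. For $\xi\in\kk[\Hom(V,W)]$, the element $\xi_*z\in\tilde P(W)$ depends only on the restrictions of $\xi$ to the members of the support. It lies in $P(W)$ if these restrictions are combinations of injections.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first show that $t_2(M)\leqslant t_1(M)+1$. By Lemma \ref{replace}, we may assume that $M\neq0$ and $t_0(M)\leqslant t_1(M)=r$. Then $M$ is the cokernel of a map $d\colon P\to P'$ of free modules generated in degrees $\leqslant r$. Let $K$ be the kernel of $d$, so that $t_2(M)\leqslant t_0(K)$.

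Let $z\in K(V)$ be nonzero, with support $\cA$. The rule $\xi\mapsto\xi_*z$ defines a map from $B_\cA$ to the kernel of $\tilde P\to\tilde P'$. It sends $B_\cA^\circ$ into $P$, hence into $K$. It sends the class of $[\id_V]$, which lies in $B_\cA^\circ(V)$, to $z$. By Proposition \ref{injective part}, $t_0(B_\cA^\circ)\leqslant r+1$. So $z$ lies in the submodule of $K$ generated in degrees $\leqslant r+1$. Therefore $t_2(M)\leqslant r+1$.

Now let $M$ be any module presented in finite degrees. Let $N$ be the kernel of a surjection onto $M$ from a free module generated in finite degrees. Then $t_i(N)=t_{i+1}(M)$ for $i\geqslant1$, so $N$ is also presented in finite degrees, by what we have just proved. Induction on $i$ gives $t_{i+1}(M)\leqslant t_i(M)+1$ for all $i\geqslant1$. The supremum defining $\reg(M)$ is therefore attained at $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
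Semi-induced modules are torsion-free. The functor $\Sigma^X$ is exact, and it preserves induced modules, as one sees by grouping the subspaces of $X\oplus V$ according to their projections to $V$. By Lemma \ref{replace}, we may thus assume that $M$ is the cokernel of a map $d\colon P\to P'$ of free modules generated in degrees $\leqslant r=t_1(M)$.

Let $V$ be a hyperplane in $V'$, with $\dim V\geqslant r$. Suppose $y\in P'(V)$ becomes equal to $dz$ in $P'(V')$, where $z\in P(V')$. Choose a line of $V'$ lying neither in $V$ nor in any member of the support of $z$. Let $\pi\colon V'\to V$ be the projection along this line. Then $\pi_*z\in P(V)$ and $d(\pi_*z)=y$. So $M(V)\to M(V')$ is injective, and $h_0(M)\leqslant r-1$.

Now suppose that $F\otimes_\ZZ\kk=0$ and $\dim X\geqslant r$. By Lemma \ref{replace}, it suffices to show that $\HH_1(\Sigma^XM)=0$. Since $\Sigma^XP'$ is induced, this means that $\HH_0(\Sigma^X(dP))\to\HH_0(\Sigma^XP')$ is injective. So let $z\in P(X\oplus V)$, and suppose that
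\[ y=dz\in\sum_{H\in\mathcal H}P'(X\oplus H) \]
for a finite nonempty set $\mathcal H$ of proper subspaces of $V$. We must show that $y\in\sum_{H\subsetneq V}dP(X\oplus H)$.

Neither condition changes if $V$ is replaced by another complement of $X$. As $F$ is infinite and $\dim X\geqslant r$, we may therefore assume that $V$ meets every member of the support of $z$ in zero. By Proposition \ref{identity}(a), there is a combination $\sum c_\phi[\phi]$ of singular endomorphisms of $V$ with the same restriction as $[\id_V]$ to each $H\in\mathcal H$. Then
\[ y=\sum_\phi c_\phi(\id_X\oplus\phi)_*y=\sum_\phi c_\phi\,d\big((\id_X\oplus\phi)_*z\big). \]
The kernel of $\id_X\oplus\phi$ lies in $V$, so this map is injective on each member of the support of $z$. Hence $(\id_X\oplus\phi)_*z\in P(X\oplus\phi(V))$, as required.
\end{proof}

\begin{remark}
The hypothesis $F\otimes_\ZZ\kk=0$ in the shift theorem is necessary, as Nagpal \cite{nagpal} observed for finite fields. The module $V\mapsto V\otimes_\ZZ\kk$ is a direct summand of each of its shifts, and it has nonzero $\HH_1$ in degree $2$ unless $F\otimes_\ZZ\kk=0$. So for $F=\kk=\QQ$ the regularity formula holds although the shift theorem does not.
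\end{remark}

\begin{remark} \label{kernels}
Let $F$ be infinite and good. The cokernel of a map between modules presented in finite degrees is again presented in finite degrees. By Theorem \ref{main}(b), all three modules have $t_i<\infty$ for every $i$, and the long exact sequences show that the kernel does too. In the situation of Theorem \ref{main}(a), on the other hand, the map $G\otimes_\ZZ\kk\to G'\otimes_\ZZ\kk$ is a map between modules presented in finite degrees whose kernel is not generated in finite degrees.
\end{remark}

\begin{remark} \label{classification}
Let $\kk$ be Noetherian. If $F$ is good, then \eqref{bound} holds for finitely presented $\VI(F)$-modules. This is \cite[Theorem 3.2]{gl} for finite $F$, and Theorem \ref{main}(b) for infinite $F$. If $F$ is not good, then \eqref{bound} fails, by Theorem \ref{main}(d) for finite $F$ and by Remark \ref{fp} for infinite $F$.
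\end{remark}

\end{document}
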